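# The complexity of general position and mutual visibility on interval graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of vertices is in *general position* if no shortest path contains three of them. It is a *mutual-visibility set* if any two of them are joined by some shortest path that avoids the others. We study the complexity of finding largest such sets in interval graphs. On proper interval graphs, we solve the first problem in cubic time and the second in linear time. We then prove that both are NP-complete on interval graphs with no induced $K_{1,4}$. This settles the general position problem on chordal graphs, which Manuel and Klavžar left open in 2017. Mutual visibility is even APX-hard when all intervals have almost the same length. Our reductions build on the shifted parallel shortest paths, called *tracks*, that Chakraborty, Das, Foucaud, Gahlawat and Lajou introduced for geodetic sets.

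## 1 Introduction

Let $G$ be a connected simple graph with distance function $d$. A vertex $v$ is *between* two other vertices $u,w$ if $d(u,w)=d(u,v)+d(v,w)$. A *general position set* is a set of vertices none of which is between two others, and $\operatorname{gp}(G)$ is the largest size of such a set. Given $X\subseteq V(G)$, two vertices are *$X$-visible* if some shortest path joining them has no internal vertex in $X$. The set $X$ is a *mutual-visibility set* if every two vertices of $X$ are $X$-visible, and a *total mutual-visibility set* if every two vertices of $G$ are. The largest sizes of such sets are $\mu(G)$ and $\mu_t(G)$. Given $G$ and $k$, **General Position** asks whether $\operatorname{gp}(G)\ge k$, and **Mutual Visibility** asks whether $\mu(G)\ge k$. Both are graph versions of Dudeney's no-three-in-line puzzle, and both model robots that must communicate along unobstructed shortest routes. See the survey [7] for background.

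General position sets were introduced for arbitrary graphs in [8] and [20]. Manuel and Klavžar [20] proved that General Position is NP-complete and solved it on block graphs. In their concluding remarks, they listed its complexity on chordal graphs as open. The problem is polynomial on cographs [2]. Di Stefano [11] introduced Mutual Visibility and proved it NP-complete. It is hard to approximate on general graphs [3], and solvable in linear time on distance-hereditary graphs [9]. Its total, outer and dual variants are studied in [10]. Recently, Chakraborty, Ordyniak and Siebertz [6] obtained FPT algorithms for visibility problems parameterized by clique-width plus cycle-basis length. These do not cover proper interval graphs, whose clique-width is unbounded [16]. To our knowledge, the complexity of both problems was unknown on chordal, interval and proper interval graphs.

**Our results.** We begin with two algorithms.

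**Theorem 1.** *Let $G$ be a connected proper interval graph with $n$ vertices and $m$ edges.*

*(a) We have $\mu(G)=\mu_t(G)$, and a largest mutual-visibility set can be found in time $O(n+m)$.*

*(b) A largest general position set can be found in time $O(n^3)$.*

Interval graphs are chordal, so the next theorem answers the chordal case of the question of Manuel and Klavžar. A graph is *$K_{1,t}$-free* if it has no induced $K_{1,t}$.

**Theorem 2.** *General Position is NP-complete on $K_{1,4}$-free interval graphs.*

For mutual visibility we can say more.

**Theorem 3.** *Fix $\varepsilon>0$. Mutual Visibility is NP-complete, and its maximization version is APX-hard, on $K_{1,4}$-free interval graphs of diameter at most $10$ whose intervals all have length in $[1-\varepsilon,1]$. Under the Exponential Time Hypothesis (ETH), it has no $2^{o(n)}$-time algorithm on $n$-vertex graphs of this class.*

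Proper interval graphs, unit interval graphs and $K_{1,3}$-free interval graphs form the same class [21]. Hence we obtain the complexity of both problems on $K_{1,t}$-free interval graphs for every $t$, and Theorem 3 does not extend to $\varepsilon=0$ unless P = NP. Table 1 gives a summary.

| Class | General Position | Mutual Visibility |
|---|---|---|
| block | polynomial [20] | polynomial [11] |
| proper interval | **cubic** | **linear** |
| $K_{1,4}$-free interval, interval, chordal | **NP-complete** | **NP-complete, APX-hard** |

*Table 1: Subclasses of chordal graphs. Bold entries are proved here.*

Two other distance problems known to be hard on interval graphs are Metric Dimension [14] and Minimum Geodetic Set [5]. The latter is polynomial on proper interval graphs [13]. Our main tool comes from its hardness proof, by Chakraborty, Das, Foucaud, Gahlawat and Lajou [5]. They run many slightly shifted shortest paths, the *tracks*, through the representation, so that the exact position of an endpoint still affects distances far away.

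We use this idea in three ways. For Theorem 2, we lay down a track for every possible shift, which gives a closed formula for distances. For Theorem 3, we keep every second track and use single intervals of the missing tracks as gadgets. For Theorem 1(a), we show that every proper interval graph has a canonical partition into tracks of twin classes, and that this partition certifies optimality.

**Structure of the paper.** Section 2 contains two lemmas shared by the reductions. Theorems 1, 2 and 3 are proved in Sections 3, 4 and 5, respectively. Section 6 lists open questions.

## 2 Preliminaries

We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$, and $\alpha(H)$ for the independence number of a graph $H$. Vertices with the same closed neighbourhood are *twins*. Both of our problems are in NP, since a proposed set can be checked by breadth-first searches.

An *interval graph* is the intersection graph of a finite family of closed real intervals, in which points and repetitions are allowed. It is *proper* if the family can be chosen so that no interval strictly contains another. We identify a vertex $v$ with its interval $[\ell(v),r(v)]$. For $W>0$, a *track of period $W$* is a family of intervals $[i+sW,\ i+(s+1)W]$, where $i$ is fixed and $s$ ranges over consecutive integers.

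**Lemma 4.** *Consider an interval graph whose intervals have length at most $W$. Let $u,w$ be vertices with $\Delta=\ell(w)-r(u)>0$.*

*(a) Every $u$–$w$ path has at least $\lceil\Delta/W\rceil$ internal vertices.*

*(b) If a $u$–$w$ path has $k$ internal vertices and $\Delta=kW$, then these vertices are the intervals $[r(u)+sW,\ r(u)+(s+1)W]$ for $0\le s<k$.*

*(c) A general position set contains at most two vertices of any track of period $W$. The same holds for a mutual-visibility set, provided that no interval of the track is repeated in the representation.*

*Proof.* The internal vertices cover the open segment $(r(u),\ell(w))$, which gives (a). In case (b), they must tile this segment. By (a), every subpath of a track is a shortest path. By (b), it is the only shortest path between its ends when no interval of the track is repeated. This gives (c). ∎

Part (c) is an instance of the standard bounds by isometric and convex subgraphs [20, 11].

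A *subdivided tree* is obtained from a tree by subdividing each edge once. We call the original vertices *nodes* and the new ones *links*. The nodes form an independent set, and so do the links.

**Lemma 5.** *In a subdivided tree with $\lambda$ links, the set of all $\lambda+1$ nodes is the only independent set with more than $\lambda$ vertices.*

*Proof.* An independent set containing all nodes contains no link. If an independent set misses a node, root the tree there and match every other node with the link above it. The set contains at most one vertex from each of these $\lambda$ pairs. ∎

## 3 Algorithms for proper interval graphs

Let $G$ be a connected proper interval graph. In linear time, one can order $V(G)$ so that $u<v<w$ and $uw\in E(G)$ imply $uv,vw\in E(G)$ [19]. In this section, $[u,w]$ denotes the set of vertices from $u$ to $w$ in this order.

Let $f(v)=\max N[v]$ and $g(v)=\min N[v]$. Then $N[v]=[g(v),f(v)]$, and both maps are nondecreasing. By induction on $k$,

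$$\{z: d(v,z)\le k\}=[g^k(v),f^k(v)]. \tag{1}$$

By monotonicity, each class of twins consists of consecutive vertices. Since $N[v]$ is a union of twin classes, $f(v)$ is the last vertex of its class and $g(v)$ is the first vertex of its class.

### 3.1 Mutual visibility and tracks of twin classes

For twin classes $P$ and $Q$, with $P$ before $Q$, write $P\to Q$ if $f$ maps $P$ into $Q$ and $g$ maps $Q$ into $P$. Each class has at most one incoming and one outgoing arrow. The classes are therefore partitioned into maximal sequences $Q_0\to Q_1\to\dots\to Q_r$ with $r\ge0$, which we call *class tracks*. The classes $Q_1,\dots,Q_{r-1}$ are *inner*. Let $\iota(G)$ be the total number of inner classes.

**Lemma 6.** *Let $Q_i,Q_j$ lie on one class track, with $i<j$, and let $u\in Q_i$ and $w\in Q_j$. Every shortest $u$–$w$ path meets each of $Q_{i+1},\dots,Q_{j-1}$.*

*Proof.* For $1\le s\le j-i$, we have $f^s(u)=\max Q_{i+s}$ and $g^s(w)=\min Q_{j-s}$. By (1), $d(u,w)=j-i$. Let $0<s<j-i$, and let $z$ be the vertex at distance $s$ from $u$ on a shortest $u$–$w$ path. By (1) again,

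$$\min Q_{i+s}=g^{j-i-s}(w)\le z\le f^s(u)=\max Q_{i+s}.$$

Hence $z\in Q_{i+s}$. ∎

**Lemma 7.** *The common neighbourhood of any two vertices at distance two contains an inner class.*

*Proof.* It suffices to treat a pair $a<b$ at distance two whose common neighbourhood $Q=[g(b),f(a)]$ is inclusion-minimal among all such pairs.

Suppose that $x<y$ lie in $Q$ and $f(x)<f(y)$. Put $b'=f(y)$. Then $b'\ge b>f(a)$, so $b'$ is not adjacent to $a$. The common neighbourhood $[g(b'),f(a)]$ of $a$ and $b'$ contains $y$. It is strictly contained in $Q$, because $g(b')>x$. This contradicts minimality, so $f$ is constant on $Q$. Symmetrically, so is $g$. As $Q$ is a union of twin classes, it is a single class.

Take $x\in Q$ and put $a'=g(x)$. Then $a'\le a<\min Q$ and $x\le f(a')\le f(a)=\max Q$. Thus the class of $a'$ has an arrow to $Q$. Symmetrically, $Q$ has an outgoing arrow. ∎

**Proof of Theorem 1(a).** We show that $\mu(G)=\mu_t(G)=n-\iota(G)$.

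Let $X$ be a mutual-visibility set and consider a class track $Q_0\to\dots\to Q_r$. By Lemma 6, each class strictly between the first and the last class meeting $X$ contains a vertex outside $X$. So does each class that misses $X$. Hence at least $r-1$ classes of this track contain a vertex outside $X$. Summing over the tracks gives $\mu(G)\le n-\iota(G)$.

Conversely, let $Y$ consist of one vertex from each inner class. We use the known fact that total mutual visibility depends only on pairs at distance two [4], and include the argument. Given two vertices, choose a shortest path between them with as few internal vertices outside $Y$ as possible. If an internal vertex is outside $Y$, its two neighbours on the path are at distance two. By Lemma 7, we can then replace it by a vertex of $Y$, a contradiction. So $V(G)\setminus Y$ is a total mutual-visibility set, and $n-\iota(G)\le\mu_t(G)\le\mu(G)$.

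The maps $f$ and $g$, the twin classes and the arrows can all be computed in linear time. ∎

### 3.2 General position

For $x<y$, put $\delta(x,y)=d(x,y)-1$.

**Lemma 8.** *Let $x<y<z$. Among these three vertices, only $y$ can be between the other two. Moreover, $\delta(x,z)\ge\delta(x,y)+\delta(y,z)$, with equality if and only if $y$ is not between $x$ and $z$.*

*Proof.* By (1), $d(x,z)\ge\max\{d(x,y),d(y,z)\}$, which proves the first statement. Put $k=d(x,y)$ and $h=d(x,z)$. Since $f^{k-1}(x)<y$, we have $z\le f^h(x)\le f^{h-k+1}(y)$. Hence $d(y,z)\le h-k+1$. Together with the triangle inequality, this shows that $d(x,z)$ is either $d(x,y)+d(y,z)-1$ or $d(x,y)+d(y,z)$. The lemma follows. ∎

**Lemma 9.** *Vertices $s_1<\dots<s_k$ form a general position set if and only if*

$$\delta(s_1,s_{i+1})=\delta(s_1,s_i)+\delta(s_i,s_{i+1})\qquad\text{for all } 2\le i<k.$$

*Proof.* Necessity follows from Lemma 8. Conversely, assume the equalities, and put $\sigma_j=\sum_{i<j}\delta(s_i,s_{i+1})$. Then $\delta(s_1,s_j)=\sigma_j$ for $j\ge2$. For $1<h<j$, Lemma 8 gives

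$$\sigma_j-\sigma_h\le\delta(s_h,s_j)\le\delta(s_1,s_j)-\delta(s_1,s_h)=\sigma_j-\sigma_h.$$

Thus $\delta(s_h,s_j)=\sigma_j-\sigma_h$ for all $h<j$, and every triple attains equality in Lemma 8. ∎

**Proof of Theorem 1(b).** Compute all distances. For each vertex $a$, form an acyclic digraph on the vertices after $a$, with an arc $xy$ whenever $x<y$ and $\delta(a,y)=\delta(a,x)+\delta(x,y)$. By Lemma 9, a largest general position set with first vertex $a$ consists of $a$ and a longest path of this digraph. Such a path is found in time $O(n^2)$ for each $a$. ∎

## 4 Hardness of General Position

We reduce from Independent Set on planar graphs, which is NP-complete [15]. Let $H$ be a planar graph with at least one edge.

### 4.1 Overview of the reduction

Suppose that all tracks of period $W$ are present. The distance between two far-apart intervals then depends only on the number of periods separating them and on the order of their endpoints modulo $W$. We can therefore picture an interval as a horizontal segment in a plane: its position modulo $W$ is its *span*, and its position along the tracks is its *time*. Whether one interval is between two others becomes a simple condition on this picture.

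The difficulty is that a wide segment interacts with all the tracks it crosses, and so can create unwanted triples. We avoid these by arranging the wide segments in two nested families. In the first family they shrink as time increases, and in the second they grow. Short segments connect the two families, and the resulting spiral has enough room for any planar graph.

We first replace $H$ by a graph $J$ whose links lie in two non-crossing layers. We then give each vertex of $J$ a span and a time. Finally, we add the tracks.

### 4.2 Construction of the two-layer graph

Similar layouts of subdivided planar graphs appear in work of Dujmović and Wood [12]. We need to control the independence number, so we give a direct construction.

We use the following theorem of Rosenstiehl and Tarjan [22] and of Tamassia and Tollis [23]. In polynomial time, one can draw $H$ with vertices as pairwise disjoint vertical segments and edges as horizontal segments, such that:

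- all endpoints have integer coordinates of size $O(|V(H)|)$;
- the segment of an edge $uv$ has its ends on the segments of $u$ and $v$, and meets no other vertex segment;
- edge segments share no points other than their ends.

Call integer points *cells*. For $v\in V(H)$, let $F_v$ consist of the cells on the segment of $v$, together with the cells on the edge segments leaving $v$ to the right, except their right ends. Consecutive cells on these segments are joined by edges. The graphs $F_v$ are pairwise disjoint trees. The last unit step of the segment of an edge $uv$ joins a cell of $F_u$ to a cell of $F_v$. We call this step a *contact*.

Translate the drawing so that all its cells $(x,y)$ satisfy $1\le x\le K$ and $y\ge0$, and give $(x,y)$ the number $yK+x$. Horizontal steps now have the form $\{i,i+1\}$, and vertical steps the form $\{i,i+K\}$. Let $C$ be the set of numbers of the cells in the trees, and let $N=\max C$.

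The graph $J$ has two *nodes* $L_i,R_i$ for each $i\in C$, and the following *links*:

- a *lower link* $(i,i)$ for each $i\in C$;
- a *lower link* $(i+1,i)$ for each horizontal edge $\{i,i+1\}$ of a tree $F_v$;
- an *upper link* $(i+K,i)$ for each vertical edge $\{i,i+K\}$ of a tree $F_v$.

A link $(i,j)$ is adjacent to $L_i$ and $R_j$. In addition, $J$ has the edge $L_iL_{i+1}$ for each contact $\{i,i+1\}$. Let $\lambda$ be the number of links.

### 4.3 Construction of the spans and times

We add a *marker* $p_i$ for each node $L_i$ and a marker $p'_j$ for each node $R_j$. Nodes, links and markers are called *items*. Each item $z$ receives a *span* $[a(z),b(z)]$:

| Item | Span |
|---|---|
| link $(i,j)$ | $[-2i,\ 2j]$ |
| $L_i$, if $L_iL_{i+1}\in E(J)$ | $[-2i-2,\ -2i]$ |
| $L_i$, otherwise | $[-2i-1,\ -2i]$ |
| $p_i$ | $[-2i-1,\ -2i-1]$ |
| $R_j$ | $[2j,\ 2j+1]$ |
| $p'_j$ | $[2j+1,\ 2j+1]$ |

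We list the items in two phases.

1. For $i\in C$ in decreasing order, list $p_i$, then $L_i$, then the lower links $(i,j)$ by decreasing $j$.
2. For $j\in C$ in increasing order, list the upper link $(j+K,j)$ if it exists, then $R_j$, then $p'_j$.

The *time* $t(z)\in\{1,\dots,\tau\}$ is the position of $z$ in this list.

**Definition 10.** A triple of items $(u,v,w)$ is *bad* if

$$t(u)<t(v)<t(w)\qquad\text{and}\qquad a(v)\le b(u)<a(w)\le b(v).$$

Let $\beta$ be the largest size of a set of items containing no bad triple.

### 4.4 Construction of the tracks and intervals

Put $W=4N+4$ and $M=2W+1$. Any two endpoints of spans differ by less than $W$. The interval graph $G$ consists of:

- the intervals $[i,i+W]$ for all integers $0\le i\le 2W(\tau+1)$, which form $W$ tracks of period $W$;
- for each item $z$, exactly $M$ *copies* of the interval $[2Wt(z)+a(z),\ 2Wt(z)+b(z)]$.

The graph $G$ is connected and is built in polynomial time. Its intervals have length at most $W$, and copies of different items are more than $W$ apart.

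### 4.5 Proofs

We relate $\alpha(H)$ to $\alpha(J)$, then $\alpha(J)$ to $\beta$, and finally $\beta$ to $\operatorname{gp}(G)$.

#### 4.5.1 From independent sets to sets of items

**Lemma 11.** *We have $\alpha(J)=\lambda+\alpha(H)$.*

*Proof.* The nodes and links arising from $F_v$ form a subdivided tree $T_v$. Indeed, each cell $i$ is replaced by the path from $L_i$ through $(i,i)$ to $R_i$, and each edge of $F_v$ by a link joining two such paths. The trees $T_v$ partition $V(J)$. Every remaining edge of $J$ joins a node of $T_u$ to a node of $T_v$ for some $uv\in E(H)$, and every edge of $H$ gives such an edge.

Given an independent set $I$ of $H$, take the nodes of $T_v$ for $v\in I$ and the links of $T_v$ for $v\notin I$. This is an independent set of $J$ of size $\lambda+|I|$.

Conversely, given an independent set of $J$, let $I$ consist of those $v$ for which it contains all nodes of $T_v$. Then $I$ is independent in $H$. By Lemma 5, the given set has size at most $\lambda+|I|$. ∎

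**Lemma 12.** *(a) Every bad triple contains two adjacent vertices of $J$.*

*(b) Every edge of $J$ has an end that is a node whose marker forms a bad triple with the two ends of the edge.*

*Proof.* (a) Let $(u,v,w)$ be bad. Since $a(v)<b(v)$, the item $v$ is not a marker. There are four cases.

1. **$v=L_i$.** If $b(u)=-2i-2$, then $L_i$ has the longer span and $u=L_{i+1}$, so $uv\in E(J)$. Otherwise, $b(u)=-2i-1$ and $a(w)=-2i$. Then $w$ is a link $(i,j)$, or $w$ is $L_{i-1}$ with the longer span. In both cases $vw\in E(J)$.

2. **$v=R_j$.** Then $b(u)=2j$. So $u$ is a link $(i,j)$, and $uv\in E(J)$.

3. **$v$ is a lower link $(i,j)$.** Suppose that $u$ is a link $(i',j')$. As it precedes $v$, it is a lower link, and either $i'=i$ and $j'>j$, or $i'>i$. In the latter case, $j'\ge i'-1\ge i\ge j$. Either way $b(u)\ge b(v)$, a contradiction. Hence $u$ is $p_{i'}$ or $L_{i'}$ with $i'\ge i$. The inequality $b(u)\ge-2i$ forces $u=L_i$, so $uv\in E(J)$.

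4. **$v$ is an upper link $(j+K,j)$.** If $w$ is a link, then $w=(j'+K,j')$ with $j'>j$. This gives $a(w)<a(v)$, a contradiction. Hence $w$ is $R_{j'}$ or $p'_{j'}$ with $j'\ge j$. The inequality $a(w)\le2j$ forces $w=R_j$, so $vw\in E(J)$.

(b) Let $w$ be a link $(i,j)$, or let $w=L_{i-1}$ be adjacent to $L_i$. Then $w$ comes after $L_i$ and $a(w)=-2i$, so $(p_i,L_i,w)$ is bad. Next, let $u$ be a link $(i,j)$. Then $u$ comes before $R_j$ and $b(u)=2j$, so $(u,R_j,p'_j)$ is bad. These cases cover all edges of $J$. ∎

**Lemma 13.** *We have $\beta=\alpha(J)+2|C|$.*

*Proof.* By Lemma 12(a), an independent set of $J$ together with all $2|C|$ markers contains no bad triple.

Conversely, let $Z$ be a set of items with no bad triple. For each node, delete its marker from $Z$ if the marker is present, and otherwise delete the node. At most $2|C|$ items are deleted. By Lemma 12(b), the remaining set is independent in $J$. ∎

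#### 4.5.2 From sets of items to general position sets

**Lemma 14.** *Three copies of items fail to be in general position in $G$ if and only if they belong to three distinct items that form a bad triple.*

*Proof.* Two copies of one item are adjacent and have the same distance to every other vertex. Hence a triple containing both is in general position.

For distinct items, we use the same letter for an item and its copy. If $t(u)<t(v)$, then

$$\ell(v)-r(u)=2W\bigl(t(v)-t(u)\bigr)+a(v)-b(u),\qquad |a(v)-b(u)|<W.$$

The track having an interval that starts at $r(u)$ attains the bound of Lemma 4(a). Therefore

$$d(u,v)=2\bigl(t(v)-t(u)\bigr)+1+\mathbf 1[b(u)<a(v)], \tag{2}$$

where $\mathbf 1[\cdot]$ is $1$ if the condition holds and $0$ otherwise.

Now let $t(u)<t(v)<t(w)$. By (2), $d(u,w)$ exceeds both $d(u,v)$ and $d(v,w)$, so only $v$ can be between the other two. Again by (2), it is between them exactly when

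$$\mathbf 1[b(u)<a(w)]=1+\mathbf 1[b(u)<a(v)]+\mathbf 1[b(v)<a(w)].$$

This holds if and only if $a(v)\le b(u)<a(w)\le b(v)$. ∎

**Lemma 15.** *We have $M\beta\le\operatorname{gp}(G)<M(\beta+1)$.*

*Proof.* By Lemma 14, taking all copies of the items in a set with no bad triple gives a general position set. This proves the lower bound.

By the same lemma, a general position set contains copies of at most $\beta$ items. By Lemma 4(c), it contains at most $2W<M$ track intervals. This proves the upper bound. ∎

#### 4.5.3 Completion of the proof of Theorem 2

By Lemmas 11, 13 and 15, for every integer $k$,

$$\alpha(H)\ge k\iff\operatorname{gp}(G)\ge M\,(k+\lambda+2|C|).$$

It remains to check that $G$ is $K_{1,4}$-free. If an interval meets four pairwise disjoint intervals, then the middle two lie in its interior. These two are shorter than $W$, so they are copies of items. The items are distinct, as the copies are disjoint. They are therefore more than $W$ apart, a contradiction. ∎

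## 5 Hardness of Mutual Visibility

We reduce from Independent Set on graphs of maximum degree at most three. This problem is NP-complete [15], its maximization version is APX-hard [1], and under ETH it has no algorithm subexponential in the number of vertices [17, 18]. Let $H$ be such a graph with $h$ vertices, and orient its edges arbitrarily. Fix an integer $q\ge\max\{8,4/\varepsilon\}$.

### 5.1 Overview of the reduction

We now keep only the tracks with even endpoints, and give every gadget interval odd endpoints. The tracks provide a shortest path between almost any two gadget intervals. The exceptions are created by *gates*, which are single intervals of the missing odd tracks. A gate is the only common neighbour of an interval ending at its left endpoint and an interval starting at its right endpoint. These three intervals cannot all belong to a mutual-visibility set.

Each vertex of $H$ becomes a subdivided tree whose nodes are gates, and the trees of adjacent vertices share a gate. Crossing a track creates no constraint in this construction, so $H$ need not be planar.

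### 5.2 Construction of the gates

For each $v\in V(H)$ and $0\le s<q$, create gates $A_{v,s}$ and $B_{v,s}$. For each edge $e$, create a gate $D_e$. Let $U$ be twice the number of gates, and put $W=qU$. Give the gates pairwise distinct odd *offsets* $o(y)\in(0,U)$, and define their *columns* by

$$c(A_{v,s})=2s-q,\qquad c(B_{v,s})=2s+q-1,\qquad c(D_e)=q-1.$$

The gate $y$ is the interval of length $W$ with left endpoint $c(y)U+o(y)$.

### 5.3 Construction of the vertex gadgets

The *link* from a gate $y$ to a gate $y'$ is the interval $[r(y),\ell(y')]$. Its length is $(c(y')-c(y)-q)U+o(y')-o(y)$. For each vertex $v$, we create the following links.

| From | To | Range | $c(y')-c(y)-q$ |
|---|---|---|---|
| $A_{v,s}$ | $B_{v,s}$ | $0\le s<q$ | $q-1$ |
| $A_{v,s+1}$ | $B_{v,s}$ | $0\le s<q-1$ | $q-3$ |
| $A_{v,0}$ | $D_e$ | $e$ has tail $v$ | $q-1$ |
| $D_e$ | $B_{v,q-1}$ | $e$ has head $v$ | $q-2$ |

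Every link has length strictly between $(q-4)U$ and $W$. Joining each link of $v$ to its two gates defines an abstract subdivided tree $T_v$. Its nodes are the gates $A_{v,s}$ and $B_{v,s}$, and the gates $D_e$ with $e$ incident to $v$. Let $\lambda$ be the total number of links.

Each $A$-gate and each $B$-gate also receives a *marker*, an interval of length $(q-2)U$. The marker of an $A$-gate $y$ ends at $\ell(y)$, and the marker of a $B$-gate $y$ starts at $r(y)$. There are $2qh$ markers.

Gates, links and markers are the *gadget intervals*. They have odd endpoints and lie in $(-2W,5W)$.

### 5.4 Construction of the tracks

We add the intervals $[i,i+W]$ for all even $i$ with $-4W\le i<6W$. They form $W/2$ tracks of period $W$. Such an interval is *inner* if $-3W\le i<5W$. The other $W$ intervals are the first and last intervals of the tracks, and we call them *extreme*. Let $G$ be the resulting interval graph.

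### 5.5 Proofs

Call a triple $(u,y,w)$ of gadget intervals *blocked* if $y$ is a gate, $r(u)=\ell(y)$ and $\ell(w)=r(y)$.

The only gadget endpoints congruent to $o(y)$ modulo $U$ are $\ell(y)$, $r(y)$, and the far end of the marker of $y$ if it has one. These points are distinct. Hence the blocked triples are exactly the following:

- an $A$-gate or $B$-gate, its marker, and one of its links;
- a gate $D_e$ and its two links.

**Lemma 16.** *Put $\kappa=2qh+\lambda$.*

*(a) Every independent set $I$ of $H$ gives a set of $\kappa+|I|$ gadget intervals with no blocked triple.*

*(b) From a set $Z$ of gadget intervals with no blocked triple, one can compute in polynomial time an independent set of $H$ of size at least $|Z|-\kappa$.*

*Proof.* (a) Take all markers, the gates of $T_v$ for $v\in I$, and the links of $T_v$ for $v\notin I$. As $I$ is independent, no gate is counted twice, so the set has size $\kappa+|I|$. A blocked triple whose gate lies in $T_v$ contains a link of $T_v$. Hence no blocked triple is fully selected.

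(b) For each $A$-gate or $B$-gate, delete its marker from $Z$ if the marker is present, and otherwise delete the gate. At most $2qh$ intervals are deleted.

Assign each remaining link, $A$-gate and $B$-gate to the vertex whose tree contains it. If $D_e\in Z$, then one of its two links is missing from $Z$. Assign $D_e$ to one end $v$ of $e$ whose tree $T_v$ contains such a missing link.

The intervals assigned to $v$ form an independent set of $T_v$. Let $I$ consist of the vertices $v$ that receive all nodes of $T_v$. Each $D_e$ is assigned at most once, so $I$ is independent in $H$. By Lemma 5, $|Z|-2qh\le\lambda+|I|$. ∎

#### 5.5.1 Independence implies mutual visibility

**Lemma 17.** *Let $Z$ be a set of gadget intervals with no blocked triple. The set $X$ consisting of $Z$ and the $W$ extreme intervals is a mutual-visibility set.*

*Proof.* Intersecting intervals are $X$-visible, so let $u,w\in X$ with $\Delta=\ell(w)-r(u)>0$. Then $r(u)\ge-3W$ and $-2W\le\ell(w)\le6W-2$.

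Round $r(u)$ down to an even integer $x$, and round $\ell(w)$ up to an even integer $x'$. Put $k=\lceil(x'-x)/W\rceil$. The $k$ intervals

$$[x+sW,\ x+(s+1)W]\quad(0\le s\le k-2)\qquad\text{and}\qquad[x'-W,\ x']$$

are inner track intervals. They are the internal vertices of a $u$–$w$ path $P$, and none of them is in $X$.

We are done if $P$ is a shortest path. Otherwise, some shortest $u$–$w$ path $P'$ has $k'<k$ internal vertices. By Lemma 4(a) and the definition of $k$,

$$\Delta\le k'W<x'-x\le\Delta+2.$$

Both $k'W$ and $x'-x$ are even. It follows that $\Delta=k'W$ and $x'-x=\Delta+2$. Thus $r(u)$ and $\ell(w)$ are odd, and $u,w\in Z$.

By Lemma 4(b), the internal vertices of $P'$ have length $W$, and their endpoints are odd and congruent modulo $W$. They are therefore gates with the same offset. So $P'$ has a single internal vertex $y$, and $(u,y,w)$ is blocked. Hence $y\notin X$, and $P'$ shows that $u$ and $w$ are $X$-visible. ∎

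#### 5.5.2 Mutual visibility implies independence

**Lemma 18.** *If $X$ is a mutual-visibility set of $G$, then its gadget intervals contain no blocked triple and number at least $|X|-W$.*

*Proof.* In a blocked triple $(u,y,w)$, the vertices $u$ and $w$ are at distance two. By Lemma 4(b), $y$ is their only common neighbour. So $X$ does not contain all three. No track interval is repeated, so by Lemma 4(c), $X$ contains at most two intervals from each of the $W/2$ tracks. ∎

#### 5.5.3 Completion of the proof of Theorem 3

Lemmas 16, 17 and 18 give

$$\mu(G)=\alpha(H)+\kappa+W,$$

which proves NP-hardness. They also turn any mutual-visibility set $X$ into an independent set of size at least $|X|-\kappa-W$. Since $q$ is fixed, $\kappa+W=O(h)$, while $\alpha(H)\ge h/4$. We thus have an L-reduction, which proves APX-hardness. The graph $G$ has $O(h)$ vertices, which gives the lower bound under ETH.

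It remains to check that $G$ lies in the stated class. After scaling by $1/W$, all lengths lie in $(1-4/q,\,1]\subseteq[1-\varepsilon,1]$. As $q\ge8$, they exceed $1/2$, so no interval contains two disjoint intervals. Hence $G$ is $K_{1,4}$-free.

Finally, the gap between two disjoint intervals of $G$ lies in $[-3W,\,6W-2]$, and is covered by at most nine consecutive intervals of one track. So $G$ has diameter at most $10$. ∎

## 6 Conclusion

General Position and Mutual Visibility are polynomial on $K_{1,t}$-free interval graphs for $t\le3$, and NP-complete for every $t\ge4$. In particular, both are NP-complete on chordal graphs.

Our reduction for General Position uses planarity, intervals of very different lengths, and large diameter. Does the problem admit a polynomial-time approximation scheme on interval graphs? Does it remain NP-hard when the diameter is bounded, or when the lengths are almost equal? Manuel and Klavžar also asked about bipartite and planar graphs, which we have not treated.

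For Mutual Visibility, Theorem 3 excludes an approximation scheme unless P = NP. What is the best approximation ratio on interval graphs? The outer and dual mutual-visibility numbers lie between $\mu_t$ and $\mu$ [10], so Theorem 1(a) also determines them on proper interval graphs. Their complexity on general interval graphs is another natural question.
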